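\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lg}{{}^L\mathfrak{g}}
\newcommand{\LG}{{}^LG}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\ppart}{(\!(t)\!)}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short algebraic proof of the Gaudin Bethe Ansatz conjecture}
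\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rybnikov proved that, under the Gaudin algebra of a semisimple Lie algebra, the singular vectors in a tensor product of irreducible finite-dimensional modules form a free module of rank one over the functions on monodromy-free opers. His proof rests on a theorem of Feigin, Frenkel and Rybnikov on the inhomogeneous Gaudin model, which requires an analytic study of an irregular singular point. We give a short algebraic proof that does not assume that theorem. The analysis is replaced by a count of pole orders, and no limits of commutative subalgebras are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaudin model.}
Let $\g$ be a complex semisimple Lie algebra and let $\ul z=(z_1,\dots,z_N)$ be distinct complex numbers. Write $x^{(i)}$ for the copy of $x\in\g$ in the $i$th factor of $U(\g)^{\otimes N}$, and let $\{x_a\}$ be a basis of $\g$ orthonormal for the Killing form. The Hamiltonians
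$$
H_i=\sum_{k\ne i}\sum_a\frac{x_a^{(i)}x_a^{(k)}}{z_i-z_k},
$$
which go back to Gaudin \cite{Ga}, belong to a commutative algebra $\A(\ul z)\subset U(\g)^{\otimes N}$ constructed by Feigin, Frenkel and Reshetikhin \cite{FFR}. This is the \emph{Gaudin algebra}. It commutes with the diagonal copy of $\g$. Its action on a tensor product
$$V=V_{\la_1}\otimes\dots\otimes V_{\la_N}$$
of irreducible finite-dimensional modules is therefore determined by its action on the space $V^{sing}$ of highest vectors for the diagonal $\g$.

\subsection{Opers and the Bethe Ansatz conjecture.}
Let $\LG$ be the adjoint Langlands dual group. Denote by $\Op_{\LG}(\PP^1)^{\ul\la}_{\ul z}$ the space of $\LG$-opers on $\PP^1$ with regular singularities at $z_1,\dots,z_N,\infty$ and residue $-\la_i-\rho$ at $z_i$. Every joint eigenvalue of $\A(\ul z)$ on $V^{sing}$ is given by a monodromy-free oper in this space \cite{Fr1}. The Bethe Ansatz conjecture, in the form due to Feigin and Frenkel, asserts the converse. It was established for $\mathfrak{sl}_n$ by Mukhin, Tarasov and Varchenko \cite{MTV}, and for all $\g$ by Rybnikov \cite{Ry2}, in the following stronger form.

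\medskip

\noindent{\bf Main Theorem.} {\em For all distinct $z_i$ and all dominant integral $\la_i$, the algebra $\A(\ul z)$ has a cyclic vector in $V^{sing}$. The kernel of its action is the ideal of the scheme of monodromy-free opers in $\Op_{\LG}(\PP^1)^{\ul\la}_{\ul z}$.}

\medskip

\noindent{\bf Main Corollary.} {\em The joint eigenvalues of $\A(\ul z)$ on $V^{sing}$ are exactly the monodromy-free opers in $\Op_{\LG}(\PP^1)^{\ul\la}_{\ul z}$. The spectrum is simple for real $\ul z$ and for generic $\ul z$.}

\subsection{The earlier proof.}
The argument of \cite{Ry2} starts from the analogous theorem for the inhomogeneous Gaudin algebra $\A_f(\ul z)$, where $f$ is a principal nilpotent element. That theorem is due to Feigin, Frenkel and Rybnikov \cite{FFRy}, and it carries most of the difficulty. Taken together, the two papers proceed in four stages.
\begin{enumerate}
\item An asymptotic analysis at an irregular singular point shows that the no-monodromy conditions for $N=1$ form a regular sequence \cite[Theorem 1 and \S4]{FFRy}.
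\item An argument with the socle of a Gorenstein ring settles the inhomogeneous case for $N=1$ \cite[Corollary 2]{FFRy}.
\item The case of $N$ points follows from the limit of the subalgebras $\A_{sf}(\ul z)$ as $s\to\infty$ \cite[Corollary 5]{FFRy}.
\item The limit as $s\to0$ is identified, using algebraically independent generators. The isotypic components of $V$ are then lifted to $\A_f(\ul z)$-submodules, and cyclicity and the annihilator are treated in turn \cite{Ry2}.
\end{enumerate}
The extension of the cyclicity statement in \cite[Theorem 11.2]{HKRW} also uses a deformation by $f$. We know of no proof for general $\g$ that is independent of \cite{FFRy}.

\subsection{The present proof.}
We assume none of the results in (1)--(4). The input from Gaudin theory is the Feigin--Frenkel center, together with the known direction of the conjecture: the no-monodromy conditions act by zero.

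The main simplification is Lemma~\ref{lem-poles}, which replaces stage (1) by the following observation. If a connection $\nabla$ has only an apparent singularity at $0$, then for a suitable section $s$ the poles of $\nabla^m s$ at $0$ have bounded order. But for the opers in question, an irregular singularity at $\infty$ forces these orders to be unbounded.

Stage (3) disappears, because we run the socle argument for all $N$ at once. In place of stage (4) we prove a single isomorphism $V/IV\simeq V^{sing}$, where $I$ is the ideal expressing that the singularity at $\infty$ is regular. It gives both assertions of the theorem together. All the information needed about the Hamiltonians comes from a count of degrees (Lemma~\ref{lem-expand}).

Several ideas are borrowed. The socle argument and the leading terms of the no-monodromy conditions come from \cite{FFRy}. The use of $f$ to reach the homogeneous model, the lifting of isotypic components, and the appeal to the case $N=1$ in the last step come from \cite{Ry2}. Measuring irregularity by the growth of $\nabla^m$ is classical \cite{De,Ka}, and so is rescaling an oper by a fractional principal grading (see for example \cite{FGr}). Lemma~\ref{lem-poles} is an instance of the known principle that a connection on the affine line whose slopes at infinity are less than $1$ is trivial. Our contribution is the direct proof of this lemma and the shorter route from it to the theorem.

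\subsection{Organization of the paper.}
Section~\ref{sect-prelim} fixes notation, states the results we quote, and expands the Hamiltonians. Section~\ref{sect-results} contains the proof.

\section{Preliminaries}\label{sect-prelim}

The Gaudin algebra, the space $V^{sing}$ and the ring of functions on monodromy-free opers are all tensor products over the simple ideals of $\g$. We may therefore take $\g$ to be simple. Let $(\,,)$ be the Killing form, $\Delta_+$ the set of positive roots, $\rho$ their half-sum, and $1=d_1\le\dots\le d_\ell$ the exponents. Let $e,h,f$ be a principal $\mathfrak{sl}_2$-triple with $h=\sum_{\alpha\in\Delta_+}\alpha^\vee$. We write $\diag:U(\g)\to U(\g)^{\otimes N}$ for the diagonal homomorphism.

An element $x\in U(\g)^{\otimes N}$ has \emph{depth} $k$ if $[\diag(h),x]=-2kx$. Put $D=\sum_i\langle\la_i,h\rangle$. A vector of $V$ has depth $a$ if it is an eigenvector of $\diag(h)$ with eigenvalue $D-2a$. Thus $V$ is graded by the depths $0,\dots,D$, and an element of depth $k$ raises depth by $k$. The product $v_+$ of the highest vectors of the factors has depth $0$. By $\mathfrak{sl}_2$-theory,
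\begin{equation}\label{eq-fD}
\diag(f)^Dv_+\ \text{ is a nonzero vector of depth } D.
\end{equation}

\subsection{Gaudin algebras}
Let $\g_-=\g\otimes t^{-1}\C[t^{-1}]$, and give $xt^{-m}$ the degree $m$. We use the following part of the description of the center at the critical level.

\begin{Theorem}[\cite{FF}; see \cite{Fr2}]\label{thm-FF}
There are $\g$-invariant elements $S_1,\dots,S_\ell$ of $U(\g_-)$, homogeneous of degrees $d_j+1$, whose PBW symbols are free generators $\Phi_j$ of $S(\g)^\g$ placed in $S(\g t^{-1})$. The $S_j$ and all their images under powers of $\partial_t$ commute.
\end{Theorem}

For $\mu\in\g$, let $S_j(w;\mu)$ be the image of $S_j$ under the homomorphism $U(\g_-)\to U(\g)^{\otimes N}$ given by
\begin{equation}\label{eq-eval}
xt^{-m}\longmapsto \delta_{m,1}(\mu,x)+\sum_{i=1}^N y_i^m\,x^{(i)},\qquad y_i=\frac1{w-z_i}.
\end{equation}
It is a rational function of $w$. The values of these functions generate a commutative algebra $\A_\mu(\ul z)$ \cite{FFR,Ry1,FFTL}, and $\A(\ul z)=\A_0(\ul z)$. Only $\mu=0$ and $\mu=f$ will occur below.

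\begin{Lemma}\label{lem-expand}
We have
$$S_j(w;f)=\sum_{k=0}^{d_j}Q_{j,k}(y_1,\dots,y_N),\qquad S_j(w;0)=Q_{j,0}(y_1,\dots,y_N),$$
where $Q_{j,k}$ is a homogeneous polynomial of degree $d_j+1-k$ with coefficients of depth $k$. Moreover, $Q_{j,k}(1,\dots,1)=\diag(\Pi_{j,k})$ for elements $\Pi_{j,k}\in U(\g)$ independent of $N$ and $\ul z$. The $\Pi_{j,0}$ generate the center of $U(\g)$, and $\Pi_{1,1}$ is a nonzero multiple of $f$.
\end{Lemma}

\begin{proof}
Write $S_j$ as a combination of monomials of degree $d_j+1$ and $h$-weight zero, whose factors $xt^{-m}$ are eigenvectors of $\ad h$. Apply \eqref{eq-eval} with $\mu=f$. Let $Q_{j,k}$ collect the terms in which the scalar summand is chosen in exactly $k$ factors. This scalar vanishes unless $m=1$ and $[h,x]=2x$. Hence the remaining factors have total degree $d_j+1-k$ and total depth $k$. The value $k=d_j+1$ does not occur, since the empty product has depth $0$. Setting all $y_i=1$ turns each remaining factor $xt^{-m}$ into $\diag(x)$, which defines $\Pi_{j,k}$.

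The element $\Pi_{j,0}$ is $\g$-invariant with symbol $\Phi_j$, so these elements generate the center. Since $\g t^{-2}$ contains no invariants, $S_1$ is a nonzero multiple of $\sum_a(x_at^{-1})^2$. So $\Pi_{1,1}$ is a nonzero multiple of $\sum_a(f,x_a)x_a=f$.
\end{proof}

\subsection{Opers on the projective line}
Give $\Lg$ the principal grading. Let $p_{-1},2\rho,p_1$ be a principal $\mathfrak{sl}_2$-triple in $\Lg$, and let $p_1,\dots,p_\ell$ be a basis of the centralizer of $p_1$, with $p_j$ of degree $d_j$. We need two theorems of Kostant \cite{Ko1,Ko2}.
\begin{enumerate}
\item[(K1)] The numbers $\langle\rho,\alpha^\vee\rangle$, $\alpha\in\Delta_+$, counted with multiplicity, are $1,\dots,d_1,\ \dots,\ 1,\dots,d_\ell$.
\item[(K2)] The element $p_{-1}+\sum_jb_jp_j$ is nilpotent only if all $b_j$ vanish.
\end{enumerate}
In a coordinate $t$, an oper is uniquely represented by a connection
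$$
\nabla=\partial_t+p_{-1}+\sum_{j=1}^\ell v_j(t)\,p_j .
$$
It has a regular singularity at $t=0$ if
\begin{equation}\label{eq-local}
v_j(t)=\sum_{k\ge0}c_{j,k}\,t^{k-d_j-1}.
\end{equation}
Prescribing the residue $-\la-\rho$ means setting the $c_{j,0}$ equal to certain constants $\gamma_j(\la)$. The no-monodromy conditions are the following polynomials.

\begin{Proposition}[{\cite[\S2.9]{FG1}; see also \cite[\S2.3]{FFRy}}]\label{prop-local}
Let $\la$ be dominant integral. In the space of opers \eqref{eq-local} with $c_{j,0}=\gamma_j(\la)$, the subscheme of monodromy-free opers is defined by polynomials $P^\la_\alpha$, $\alpha\in\Delta_+$, in the $c_{j,k}$ with $k\ge1$. For the grading $\deg c_{j,k}=k$, the polynomial $P_\alpha^\la$ is homogeneous of degree $\langle\la+\rho,\alpha^\vee\rangle$. An oper on which all $P^\la_\alpha$ vanish is $\LG\ppart$-gauge equivalent to a connection without a pole.
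\end{Proposition}

Now consider the opers on $\PP^1$ with
\begin{equation}\label{eq-global}
v_j(t)=\sum_{i=1}^N\sum_{k=0}^{d_j}v^{(i)}_{j,k}\,(t-z_i)^{k-d_j-1}.
\end{equation}
Let $\cO$ be the polynomial ring in the $v^{(i)}_{j,k}$. Define $u_{j,k}\in\cO$ by the expansion at infinity,
$$v_j(t)=\sum_{k\le d_j}u_{j,k}\,t^{k-d_j-1}.$$
The singularity at $\infty$ is regular exactly when $u_{j,k}=0$ for all $j$ and $1\le k\le d_j$.

Fixing the residues at the points $z_i$ gives the quotient
$$\cP=\cO\big/\big(v^{(i)}_{j,0}-\gamma_j(\la_i)\big)=\C\big[v^{(i)}_{j,k}\big]_{k\ge1},$$
which we grade by $\deg v^{(i)}_{j,k}=k$. Let $P_{i,\alpha}\in\cP$ be the value of $P^{\la_i}_\alpha$ on the Laurent coefficients of \eqref{eq-global} at $z_i$. Put
$$
R=\cP/(P_{i,\alpha}),\qquad I=(u_{j,k}\,:\,1\le j\le\ell,\ 1\le k\le d_j)\subset R .
$$
By definition, $\Spec R/I$ is the scheme of monodromy-free opers in $\Op_{\LG}(\PP^1)^{\ul\la}_{\ul z}$.

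\subsection{Gaudin algebra and opers}
Let $\mu=0$ or $\mu=f$. By Lemma~\ref{lem-expand}, $S_j(t;\mu)$ vanishes at infinity and has poles of order at most $d_j+1$, so it has the form \eqref{eq-global}. Hence $v_j(t)\mapsto S_j(t;\mu)$ defines a surjective homomorphism
$$\theta_\mu:\cO\to\A_\mu(\ul z).$$
The map $\theta_0$ is the one through which the Gaudin algebra is identified with functions on opers. We will not need to know its kernel.

\begin{Lemma}\label{lem-depth}
Let $0\le k\le d_j$.
\begin{enumerate}
\item[(a)] $\theta_f(v^{(i)}_{j,k})=\theta_0(v^{(i)}_{j,k})+(\text{terms of depths }1,\dots,k)$, and $\theta_0(v^{(i)}_{j,k})$ has depth $0$.
\item[(b)] $\theta_f(u_{j,k})=\diag(\Pi_{j,k})+(\text{terms of depths }k+1,\dots,d_j)$.
\end{enumerate}
In particular, $\theta_0(u_{j,0})=\diag(\Pi_{j,0})$, $\theta_0(u_{j,k})=0$ for $k\ge1$, and $\theta_f(u_{1,1})$ is a nonzero multiple of $\diag(f)$.
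\end{Lemma}

\begin{proof}
The term $Q_{j,m}$ has a pole of order at most $d_j+1-m$ at $z_i$, so it contributes to $\theta_f(v^{(i)}_{j,k})$ only for $m\le k$. At infinity it equals $\diag(\Pi_{j,m})w^{m-d_j-1}$ plus lower powers of $w$, so it contributes to $\theta_f(u_{j,k})$ only for $m\ge k$.
\end{proof}

The last result we quote is the known direction of the conjecture.

\begin{Theorem}[{\cite[Theorem 5.7]{FFTL}, \cite[Lemma 1.7]{FG2}}]\label{thm-input}
The $S_j$ can be chosen so that, for $\mu=0$ and $\mu=f$, the action of $\cO$ on $V$ through $\theta_\mu$ factors through $R$.
\end{Theorem}

The choice is the one for which $S_j$ corresponds to $v_j$ under the Feigin--Frenkel isomorphism; it does not depend on $N$, $\ul z$ or $\ul\la$. The theorem expresses the fact that the center acts on a Weyl module of critical level through functions on monodromy-free opers. It says only that the relations hold, and gives no lower bound on the image of $R$. We keep the notation $\theta_0,\theta_f$ for the two actions of $R$ on $V$.

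\section{Main results}\label{sect-results}

\subsection{Formulation of the Main Theorem}
In the notation above, the statement to be proved is as follows.

\begin{Theorem}\label{thm-main}
The $R$-module $V^{sing}$, with the action $\theta_0$, is isomorphic to $R/I$. Consequently $V^{sing}$ is a cyclic $\A(\ul z)$-module, and its annihilator in $\A(\ul z)$ is generated by the residue conditions and the no-monodromy conditions $P_{i,\alpha}$.
\end{Theorem}

The second sentence follows from the first because $\theta_0:\cO\to\A(\ul z)$ is surjective and kills the $u_{j,k}$ with $k\ge1$.

\begin{Corollary}
The joint eigenvalues of $\A(\ul z)$ on $V^{sing}$ correspond bijectively to the monodromy-free opers in $\Op_{\LG}(\PP^1)^{\ul\la}_{\ul z}$. The spectrum is simple for all real $\ul z$ and for generic $\ul z$.
\end{Corollary}

\begin{proof}
The eigenvalues on the module $R/I$ are the points of $\Spec R/I$. The rest is deduced as in \cite{Ry2}. For real $\ul z$ the algebra is generated by Hermitian operators \cite[Lemma 2]{FFRy}, so it is diagonalizable. A cyclic diagonalizable module has simple spectrum, and this is a Zariski open condition on $\ul z$.
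\end{proof}

\subsection{Proof of the Main Theorem}
We begin with the count of pole orders.

\begin{Lemma}\label{lem-poles}
Let $c_{j,k}\in\C$, and suppose that
$$\nabla=\partial_t+p_{-1}+\sum_{j=1}^\ell\sum_{k=0}^{d_j}c_{j,k}\,t^{k-d_j-1}p_j$$
is $\LG\ppart$-gauge equivalent to a connection without a pole. Then $c_{j,k}=0$ for all $k\ge1$.
\end{Lemma}

\begin{proof}
Let $\nabla$ act in the adjoint representation. By hypothesis it preserves a lattice $g\cdot\Lg[[t]]$ with $g\in\LG\ppart$. For some $K$ this lattice lies between $t^K\,\Lg[[t]]$ and $t^{-K}\,\Lg[[t]]$. Hence
\begin{equation}\label{eq-bounded}
\nabla^m(t^Kx)\in t^{-K}\,\Lg[t]\qquad\text{for all }x\in\Lg,\ m\ge0.
\end{equation}

Suppose that the conclusion fails. Then the number
$$r=\min\Big\{1-\frac{k}{d_j+1}\ :\ c_{j,k}\ne0\Big\}$$
satisfies $0<r<1$. Grade $\Lg[t,t^{-1}]$ by giving $t^ax$ the degree $a+rb$ when $x$ has principal degree $b$. Then $\partial_t$ has degree $-1<-r$, and $p_{-1}$ has degree $-r$. If $c_{j,k}\neq0$, then $t^{k-d_j-1}p_j$ has degree
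$$-r-(d_j+1)\Big(1-\frac k{d_j+1}-r\Big)\le-r,$$
with equality exactly when $(j,k)$ attains the minimum. So the component of $\nabla$ of highest degree is $\ad B(t)$, of degree $-r$, where
$$B(1)=p_{-1}+\sum_jb_jp_j\quad\text{and not all }b_j\text{ vanish.}$$

By (K2), $B(1)$ is not nilpotent. Thus some homogeneous $x\in\Lg$ is killed by no power of $\ad B(1)$. For every $m$, the vector $\nabla^m(t^Kx)$ then has the nonzero homogeneous component $t^K(\ad B(t))^mx$, of degree $\deg(t^Kx)-mr$. These degrees tend to $-\infty$. But the degrees occurring in $t^{-K}\,\Lg[t]$ are bounded below, which contradicts \eqref{eq-bounded}.
\end{proof}

We next use a standard property of complete intersections (see \cite[Chapter 21]{Ei}). Take $n$ variables of positive degrees $a_1,\dots,a_n$, and $n$ homogeneous polynomials of positive degrees $b_1,\dots,b_n$ whose only common zero is the origin. The quotient ring is then Gorenstein, with Hilbert series $\prod_s(1-q^{b_s})/(1-q^{a_s})$. So it has dimension $\prod_s b_s/a_s$ and top degree $\sum_s(b_s-a_s)$, and every nonzero ideal contains the whole component of top degree.

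\begin{Proposition}\label{prop-free}
The map $R\to V$, $x\mapsto\theta_f(x)v_+$, is bijective.
\end{Proposition}

\begin{proof}
Expand \eqref{eq-global} at $z_i$ in the form \eqref{eq-local}. For $1\le k\le d_j$ the coefficient $c_{j,k}$ is $v^{(i)}_{j,k}$. For $k>d_j$ it is an element of $\cP$ of degree at most $d_j<k$. Hence $P_{i,\alpha}$ has degree at most $\langle\la_i+\rho,\alpha^\vee\rangle$. Its component $\ol P_{i,\alpha}$ of this degree is the value of $P^{\la_i}_\alpha$ on the principal part of \eqref{eq-global} at $z_i$.

By Proposition~\ref{prop-local} and Lemma~\ref{lem-poles}, the only common zero of the $\ol P_{i,\alpha}$ is the origin. By (K1), their number equals the number of variables. So $\ol R=\cP/(\ol P_{i,\alpha})$ is a complete intersection as above. By (K1) and Weyl's dimension formula,
$$
\dim\ol R=\prod_{i,\alpha}\frac{\langle\la_i+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}=\dim V,
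$$
and the top degree of $\ol R$ is $\sum_{i,\alpha}\langle\la_i,\alpha^\vee\rangle=D$. For an ideal of $\cP$, let $\gr$ denote the ideal of its leading forms; it has the same codimension. Since $\gr(P_{i,\alpha})\supset(\ol P_{i,\alpha})$, we have $\dim R\le\dim V$.

Let $\fa\subset\cP$ be the annihilator of $v_+$ for the action $\theta_f$. By Theorem~\ref{thm-input}, $\gr\fa\supset(\ol P_{i,\alpha})$. Suppose that this inclusion is strict. Then $\gr\fa$ contains every homogeneous polynomial of degree at least $D$, so $\cP=\fa+\cP_{<D}$. By Lemma~\ref{lem-depth}(a), all vectors of $\theta_f(\cP)v_+$ then have zero component of depth $D$. This contradicts \eqref{eq-fD}, because $\theta_f(u_{1,1})$ is a nonzero multiple of $\diag(f)$.

Therefore $\dim\theta_f(\cP)v_+=\dim\cP/\fa=\dim\ol R=\dim V$. The map $R\to V$ is thus surjective, and it is bijective because $\dim R\le\dim V$.
\end{proof}

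Take $N=1$ and $z_1=0$. Then $\theta_f(v^{(1)}_{j,k})=\Pi_{j,k}$, so the Proposition shows that each irreducible module $V_\nu$ is generated from its highest vector $v_\nu$ by the $\Pi_{j,k}$ with $k\ge1$. In particular,
\begin{equation}\label{eq-one}
V_\nu=\C v_\nu+\sum_{j}\sum_{k\ge1}\Pi_{j,k}V_\nu .
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-free}, $R/I\simeq V/\theta_f(I)V$. It remains to identify this quotient with $V^{sing}$, on which $R$ acts by $\theta_0$.

The \emph{initial term} of a nonzero vector of $V$ is its nonzero component of least depth. For a subspace $W\subset V$, let $\init W$ be the span of the initial terms of its vectors; then $\dim\init W=\dim W$. By Lemma~\ref{lem-depth}(a), for every $x\in R$,
\begin{equation}\label{eq-triang}
\theta_f(x)=\theta_0(x)+(\text{operators that raise depth}).
\end{equation}

The finite-dimensional algebra $R$ is a product of local algebras $\epsilon R$, where $\epsilon$ runs over its primitive idempotents. Fix $\epsilon$ and put
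$$W=\theta_f(\epsilon)V,\qquad \ol W=\theta_0(\epsilon)V .$$
The space $\ol W$ is a $\g$-submodule, and so is graded by depth. We have $\init W=\ol W$. Indeed, by \eqref{eq-triang} the initial term of a vector fixed by $\theta_f(\epsilon)$ is fixed by $\theta_0(\epsilon)$. Conversely, a nonzero homogeneous $\ol w\in\ol W$ is the initial term of $\theta_f(\epsilon)\ol w$.

Since $\epsilon R$ is local, each operator $\theta_0(u_{j,0})=\diag(\Pi_{j,0})$ has a single eigenvalue on $\ol W$. The $\Pi_{j,0}$ generate the center of $U(\g)$, and central characters separate the irreducible finite-dimensional modules. So $\ol W$ is a sum of copies of one module $V_\nu$, and its component of least depth, say $a$, is $\ol W^{sing}$. Taking the component of depth $a$ gives a surjection
$$\pi_\epsilon:W\to\ol W^{sing}.$$
By \eqref{eq-triang} it intertwines $\theta_f$ with $\theta_0$. As $\theta_0(I)=0$, it kills $\theta_f(I)W$.

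Let $w\in W$ have initial term $\ol w$. By Lemma~\ref{lem-depth}(b), $\diag(\Pi_{j,k})\ol w$ is either zero or the initial term of $\theta_f(u_{j,k})w$. Hence
$$\init\big(\theta_f(I)W\big)\supset\sum_j\sum_{k\ge1}\diag(\Pi_{j,k})\ol W .$$
By \eqref{eq-one}, the right side has codimension at most $\dim\ol W^{sing}$ in $\ol W$. Thus $\dim W/\theta_f(I)W\le\dim\ol W^{sing}$, and $\pi_\epsilon$ induces an isomorphism of $R$-modules $W/\theta_f(I)W\simeq\ol W^{sing}$. Summing over $\epsilon$ gives $V/\theta_f(I)V\simeq V^{sing}$.
\end{proof}

\begin{Remark}
The proof exhibits a cyclic vector of $V^{sing}$, namely $\sum_\epsilon\pi_\epsilon(\theta_f(\epsilon)v_+)$.
\end{Remark}

\begin{Remark}
For $\g=\mathfrak{sl}_2$, $V=\C^2\otimes\C^2$ and $\ul z=(0,1)$, the opers in question are
$$\partial_t^2-\frac{3}{4t^2}-\frac3{4(t-1)^2}-\frac xt-\frac y{t-1}.$$
The no-monodromy conditions are $x^2+y=\frac34$ and $y^2-x=\frac34$. So $R=\C[x]/\big((x+\frac12)^3(x-\frac32)\big)$, and its two local factors correspond to the summands of $V$ of dimensions $3$ and $1$. The ideal $I$ is generated by $x+y=-(x+\frac12)(x-\frac32)$, and $R/I=\C\oplus\C$ has one point for each singular vector.
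\end{Remark}

\end{document}
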